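\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Special structures on almost abelian Lie algebras]{Special structures on almost abelian Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
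We give a short, self-contained proof of the theorem of Mainenti and Moroianu which determines the almost abelian Lie algebras with complex structure carrying $p$-K\"ahler or $p$-pluriclosed structures, or K\"ahler, balanced, pluriclosed, Gauduchon, LCK or Bismut-Ricci flat metrics. The main step is to show that an adjoint map is diagonalizable. We do this by evaluating a transverse form along a one-parameter group, where a Jordan block would produce a solution of a differential equation of order at most two with a triple characteristic root.
\end{abstract}

\maketitle

\section{Introduction}

The K\"ahler condition on a complex manifold of complex dimension $n$ can be relaxed in several ways. A Hermitian metric with fundamental form $\omega$ is \emph{balanced} if $d\omega^{n-1}=0$, \emph{pluriclosed} if $dd^c\omega=0$, and \emph{Gauduchon} if $dd^c\omega^{n-1}=0$. It is \emph{locally conformally K\"ahler (LCK)} if $d\omega=\theta\wedge\omega$ with $\theta$ closed, and \emph{Bismut-Ricci flat} if the Ricci form of its Bismut connection is zero. One may also replace the powers of $\omega$ by \emph{transverse} $(p,p)$-forms, those which are positive on every complex $p$-plane. Such a form is a \emph{$p$-K\"ahler structure} if it is $d$-closed \cite{AA}, and a \emph{$p$-pluriclosed structure} if it is $dd^c$-closed \cite{Ale}.

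This note concerns the invariant versions of these structures on almost abelian Lie algebras, that is, real Lie algebras $\g$ with an abelian ideal $\ab$ of codimension one. In this class, K\"ahler metrics were described in \cite{LR,LW,FP21}, balanced metrics in \cite{FP23}, pluriclosed metrics in \cite{AL} and LCK metrics in \cite{AO}. The Bismut-Ricci form was computed in \cite{AL}, see also \cite{FP23}. Guo and Zheng \cite{GZ} described the metrics with $dd^c\omega^{n-2}=0$, and Fino and Mainenti \cite{FM} showed that in the unimodular case $(n-2)$-K\"ahler implies K\"ahler. Mainenti and Moroianu \cite{MM} then settled the existence problem for all these structures and all $p$. Our purpose is to give a simpler proof of their theorem.

An integrable complex structure $J$ on $\g$ gives rise to a \emph{presentation} $(\lambda,v,A)$, where $\lambda\in\R$, $v$ is a vector in $V:=\ab\cap J\ab$, and $A$ is a complex-linear endomorphism of $(V,J)$; see Section~\ref{secPre}. Throughout, $\dim_\R\g=2n$ and $m:=n-1=\dim_\C V$. We list the eigenvalues of $A$ on $(V,J)$ as $z_1,\dots,z_m$, with multiplicities, and put
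\[
u_j:=z_j+\bar z_j,\qquad u_I:=\sum_{j\in I}u_j\quad\text{for }I\subset\{1,\dots,m\}.
\]
Traces are taken over $\R$, so that $\tr A=u_1+\dots+u_m$. ``Diagonalizable'' means diagonalizable over $\C$, which is the same condition on $(V,J)$ and on $V\otimes\C$. We attach to $(\g,J)$ the name of any structure that it admits.

\begin{maintheorem}[Mainenti--Moroianu \cite{MM}]
Let $(\lambda,v,A)$ be a presentation of a $2n$-dimensional almost abelian Lie algebra with complex structure $(\g,J)$. Then $(\g,J)$ is
\begin{enumerate}[label=(\roman*)]
\item\label{i} K\"ahler if and only if $A$ is diagonalizable, all $u_j$ vanish, and $v\in(A-\lambda)V$;
\item\label{ii} balanced if and only if $\tr A=0$ and $v\in(A-\lambda)V$;
\item\label{iii} $p$-K\"ahler, for a given $1\le p\le n-2$, if and only if it is K\"ahler;
\item\label{iv} pluriclosed if and only if $A$ is diagonalizable and $u_j\in\{0,-\lambda\}$ for all $j$;
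\item\label{v} Gauduchon if and only if $\tr A\in\{0,-\lambda\}$, and then all its Hermitian metrics are Gauduchon;
\item\label{vi} $p$-pluriclosed, for a given $1\le p\le n-2$, if and only if $A$ is diagonalizable and $u_I(u_I+\lambda)=0$ whenever $|I|=p$;
\item\label{vii} LCK if and only if either $A$ is diagonalizable, $u_1=\dots=u_m$ and $v\in(A-\lambda)V$, or $n=2$ and $A=0$;
\item\label{viii} Bismut-Ricci flat if and only if either
\begin{itemize}
\item $\lambda(2\lambda-\tr A)=0$ and $v\in(A-\lambda)V$, or
\item $\lambda(2\lambda-\tr A)<0$ and $v\in(A-\lambda)V+(V\setminus AV)$.
\end{itemize}
\end{enumerate}
\end{maintheorem}

The difficult part is the diagonalizability of $A$ in \ref{iii} and \ref{vi}. In \cite[Theorems 3.11 and 4.11]{MM} it is obtained in two stages. Iterated contractions with vectors of a fixed Jordan basis remove some of the off-diagonal entries of $A$. The others are removed by taking a $p$-th root of the form on a subspace of dimension $p+1$, using Michelsohn's lemma \cite{Mic}. For \ref{vi}, these stages also require commutator identities, computations with the Lefschetz operator, and a trace argument.

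We replace all of this by Lemma~\ref{key}, which treats $d$ and $dd^c$ together, for every $p$. Evaluate the form on a complex $p$-frame moved by $e^{tA}$. The resulting function of $t$ solves a linear differential equation with constant coefficients, of order at most two. If $A$ has a Jordan block and $p<m$, the frame can be chosen so that this function is an exponential times a polynomial of degree exactly two, which is impossible. The K\"ahler, balanced, pluriclosed and Gauduchon cases then need no separate arguments, and the LCK case needs only a few additional lines.

Several ingredients come from \cite{MM}: the use of presentations, the reduction to equations on $V$, the evaluation on eigenvectors which gives the relations among the $u_j$, and the normalization of $v$ to an eigenvector. Our quadratic form $q$ is a contraction of the kind used there, and the case $p=1$, $\deg P=2$ of Lemma~\ref{key} is essentially \cite[Proposition 4.4]{MM}. Detecting Jordan blocks by polynomial growth is classical in the theory of linear differential equations. What we add is its application to transverse forms, with the contracted subspace chosen according to the block to be excluded. The proofs below do not rely on any of the results just quoted.

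Section~\ref{secPre} sets up the notation and computes $d$ and $dd^c$. Section~\ref{secK} contains Lemma~\ref{key} and the proof of \ref{i}--\ref{iii}. Items \ref{iv}--\ref{vi} are proved in Section~\ref{secPl}, and \ref{vii}, \ref{viii} in Section~\ref{secLCK}. In the Appendix we solve the equations in \ref{vi}, recovering the explicit list of \cite[Theorem 4.12]{MM}.

We assume $n\ge2$. For $n=1$ one has $V=0$ and all Hermitian metrics are K\"ahler, so only \ref{viii} has any content, and its proof applies unchanged.

\section{Preliminaries on almost abelian Lie algebras}\label{secPre}

\subsection{Presentations}

Choose $y\in\ab\setminus V$, and put $x:=-Jy$ and $B:=\ad_x$. Then $\ab=\R y\oplus V$ and $\g=\R x\oplus\ab$. For $w\in V$, the vanishing of the Nijenhuis tensor on $(x,w)$ reads $Bw=-JBJw$. The left side lies in $\ab$ and the right side in $J\ab$, so $B$ preserves $V$ and commutes with $J$ there. The presentation determined by $y$ is defined by
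\[
By=\lambda y+v\quad(\lambda\in\R,\ v\in V),\qquad A:=B|_V .
\]
Replacing $y$ by $cy+a$, with $c\in\R\setminus\{0\}$ and $a\in V$, multiplies $B|_\ab$ by $c$. The presentation therefore becomes
\begin{equation}\label{change}
\bigl(c\lambda,\ c^2v+c(A-\lambda)a,\ cA\bigr).
\end{equation}
All the conditions in the Main Theorem are invariant under \eqref{change}, so we may choose $y$ freely. Taking $c=1$, we can add to $v$ any element of $(A-\lambda)V$ while keeping $\lambda$, $A$ and $B|_\ab$ fixed.

Let $x^*,y^*$ be the $1$-forms dual to $x,y$ which vanish on $V$. Note that $x^*$ is also unchanged when $c=1$. Forms on $V$ are extended to $\g$ so that their contractions with $x$ and $y$ vanish.

A Hermitian metric $g$ on $\g$ is \emph{adapted} to $y$ if $y$ is a unit vector orthogonal to $V$. Its fundamental form $\omega=g(J\cdot,\cdot)$ is then
\begin{equation}\label{adapted}
\omega=x^*\wedge y^*+\omega_0,\qquad \omega_0:=\omega|_V.
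\end{equation}
Every Hermitian metric on $\g$ is adapted to some $y$. Conversely, given $y$, formula \eqref{adapted} extends any Hermitian metric on $V$ to an adapted one.

\subsection{The operators \texorpdfstring{$d$ and $dd^c$}{d and ddc}}

An endomorphism $M$ acts on forms by the derivation
\[
(M^*\Omega)(X_1,\dots,X_k):=\sum_{j=1}^k\Omega(X_1,\dots,MX_j,\dots,X_k).
\]
We let $J$ act on forms as the algebra automorphism with $J\alpha=-\alpha\circ J$ on $1$-forms, and set $d^c=JdJ^{-1}$. Then $J$ fixes $(p,p)$-forms, and
\[
Jx^*=y^*,\qquad B^*x^*=0,\qquad B^*y^*=\lambda y^*.
\]

\begin{lemma}\label{diff}
Every form $\Omega$ on $\g$ satisfies
\begin{equation}\label{d}
d\Omega=-x^*\wedge B^*\Omega.
\end{equation}
If $\Omega$ has type $(p,p)$, then $dd^c\Omega=0$ if and only if $(A^*+\lambda)A^*(\Omega|_V)=0$.
\end{lemma}

\begin{proof}
Both sides of \eqref{d} are antiderivations in $\Omega$. They agree on $1$-forms, because $d\alpha(X,Y)=-\alpha([X,Y])$ and $\ab$ is abelian. For $\Omega$ of type $(p,p)$ we get $d^c\Omega=Jd\Omega=-y^*\wedge JB^*\Omega$, and hence
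\[
dd^c\Omega=x^*\wedge y^*\wedge(B^*+\lambda)JB^*\Omega.
\]
This is zero exactly when the last factor restricts to zero on $V$. Since $B$ and $J$ preserve $V$ and commute on it, that restriction is $(A^*+\lambda)A^*(\Omega|_V)$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-K\"ahler structures}\label{secK}

\begin{definition}
A real $(p,p)$-form $\Phi$ on a complex vector space is \emph{transverse} if $\Phi(w_1,Jw_1,\dots,w_p,Jw_p)>0$ for all $\C$-linearly independent vectors $w_1,\dots,w_p$.
\end{definition}

The transverse $(1,1)$-forms are the fundamental forms of Hermitian metrics, and their $p$-th powers are transverse. Transversality is inherited by complex subspaces of dimension at least $p$.

\subsection{Transverse forms and Jordan blocks}

The following lemma is pure linear algebra, valid for any complex-linear endomorphism $A$ of an $m$-dimensional complex vector space $V$.

\begin{lemma}\label{key}
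Let $1\le p\le m$, and let $P$ be a non-zero real polynomial of degree at most $2$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{ka} $P(A^*)\Phi=0$ for some transverse $(p,p)$-form $\Phi$ on $V$;
\item\label{kb} $P(u_I)=0$ whenever $|I|=p$, and either $p=m$ or $A$ is diagonalizable;
\item\label{kc} $P(A^*)\omega_0^p=0$ for the fundamental form $\omega_0$ of some Hermitian metric on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{ka}$\Rightarrow$\ref{kb}. Let $U\subset V$ be an $A$-invariant complex subspace with complex basis $w_1,\dots,w_{p-1}$, and consider the real quadratic form
\[
q(w):=\Phi(w_1,Jw_1,\dots,w_{p-1},Jw_{p-1},w,Jw),\qquad w\in V.
\]
As $\Phi$ is alternating, $q(w)$ depends only on $w$ modulo $U$, and $q(zw)=|z|^2q(w)$ for $z\in\C$. By transversality, $q>0$ outside $U$.

Fix $w$, and let $f(t)$ be the value of $\Phi$ after $e^{tA}$ is applied to all $2p$ arguments above. The real determinant of $e^{tA}$ on $U$ is $e^{t\tr(A|_U)}$, and differentiating $f$ amounts to replacing $\Phi$ by $A^*\Phi$. Therefore
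\begin{equation}\label{ode}
f(t)=e^{t\tr(A|_U)}\,q(e^{tA}w),\qquad P\Bigl(\frac d{dt}\Bigr)f=0.
\end{equation}
We apply this to two choices of $U$ and $w$.

Given $I$ with $|I|=p$, choose a basis in which $A$ is upper triangular and the $z_j$, $j\in I$, come first on the diagonal. Let $U$ be spanned by the first $p-1$ basis vectors, and let $w$ be the next one. Then $f(t)=e^{tu_I}q(w)$, so $P(u_I)=0$.

Now suppose that $p<m$ and that $A$ is not diagonalizable. Write $V=E\oplus F$, where $F$ is an invariant complex subspace and $E$ is a Jordan block of size $k\ge2$, with basis $e_1,\dots,e_k$ such that $Ae_j=ze_j+e_{j-1}$ and $e_0:=0$. Since $p-1\le m-2=(k-2)+\dim_\C F$, we can write $p-1=r+r'$ with $0\le r\le k-2$ and $0\le r'\le\dim_\C F$. Choose an invariant subspace $F'\subset F$ of complex dimension $r'$, and take
\[
U:=\operatorname{span}_\C(e_1,\dots,e_r)\oplus F',\qquad w:=e_{r+2}.
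\]
Modulo $U$ we have $e^{tA}w\equiv e^{tz}(e_{r+2}+te_{r+1})$. So \eqref{ode} gives
\[
f(t)=e^{ut}Q(t),\qquad u:=\tr(A|_U)+z+\bar z,\qquad Q(t):=q(e_{r+2}+te_{r+1}).
\]
The polynomial $Q$ has degree exactly $2$, its leading coefficient being $q(e_{r+1})>0$. Hence $Q,Q',Q''$ are linearly independent, and
\[
0=e^{-ut}P\Bigl(\frac d{dt}\Bigr)f=P(u)\,Q+P'(u)\,Q'+\tfrac12P''(u)\,Q''
\]
makes $u$ a triple root of $P$, a contradiction.

\ref{kb}$\Rightarrow$\ref{kc}. If $p=m$, any metric will do, since $A^*$ multiplies forms of top degree by $\tr A=u_{\{1,\dots,m\}}$. Otherwise, declare a basis of eigenvectors to be unitary. Then $\omega_0=\sigma_1+\dots+\sigma_m$, where $\sigma_j$ is the area form of the $j$-th eigenline, and $A^*\sigma_j=u_j\sigma_j$. Thus $\omega_0^p$ is a linear combination of the forms $\bigwedge_{j\in I}\sigma_j$ with $|I|=p$, on which $P(A^*)$ acts by $P(u_I)=0$.

\ref{kc}$\Rightarrow$\ref{ka} is immediate.
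\end{proof}

\subsection{K\"ahler, balanced and \texorpdfstring{$p$}{p}-K\"ahler structures}

We allow a twist by a multiple of $x^*$. This does not lengthen the proof, and it will be used for LCK metrics.

\begin{proposition}\label{closed}
Let $1\le p\le m$ and $\mu\in\R$. There is a transverse $(p,p)$-form $\Omega$ on $\g$ with
\begin{equation}\label{twisted}
d\Omega=-\mu\,x^*\wedge\Omega
\end{equation}
if and only if $v\in(A-\lambda)V$ and one of the following holds:
\begin{itemize}
\item $p=m$ and $\tr A=\mu$;
\item $p<m$, $A$ is diagonalizable and $u_1=\dots=u_m=\mu/p$.
\end{itemize}
In that case one can take $\Omega=\omega^p$, with $\omega$ the fundamental form of a Hermitian metric.
\end{proposition}

\begin{proof}
The two alternatives express condition \ref{kb} of Lemma~\ref{key} for $P(s)=s-\mu$. Indeed, if $p<m$, any two indices $j\ne k$ can be completed by the same $p-1$ other indices, so the equations $u_I=\mu$ force $u_j=u_k$. Moreover, by \eqref{d}, equation \eqref{twisted} is equivalent to
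\begin{equation}\label{eigen}
B^*(\Omega|_\ab)=\mu\,\Omega|_\ab.
\end{equation}

Assume that a transverse form $\Omega$ satisfies \eqref{eigen}. Restricting to $V$ and applying Lemma~\ref{key}, we obtain one of the two alternatives. Next, we arrange that $v$ lies in an $A$-invariant subspace $W\subset V$ of complex dimension $p$. If $p=m$, take $W=V$. If $p<m$, then $V=\ker(A-\lambda)\oplus(A-\lambda)V$, so by \eqref{change} we may assume $Av=\lambda v$; a suitable span of $p$ eigenvectors then contains $v$.

The space $H:=\R y\oplus W$ is $B$-invariant and has real dimension $2p+1$. The $2p$-form $\beta:=\Omega|_H$ is a volume form on $W$, so its kernel is a line not contained in $W$, say $\R(y+a)$ with $a\in W$. This line is $B$-invariant, by \eqref{eigen} and the identity $\iota_{BZ}\beta=\iota_ZB^*\beta-B^*\iota_Z\beta$. Since
\[
B(y+a)=\lambda(y+a)+v+(A-\lambda)a,
\]
we conclude that $v=-(A-\lambda)a$.

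Conversely, under the stated conditions we may assume $v=0$, by \eqref{change}. Lemma~\ref{key} provides $\omega_0$ with $A^*\omega_0^p=\mu\omega_0^p$. Define $\omega$ by \eqref{adapted}. On $\ab$ we have $\omega^p=\omega_0^p$, and $B$ preserves both $\R y$ and $V$, so $\omega^p$ satisfies \eqref{eigen}.
\end{proof}

\begin{corollary}
Items \ref{i}, \ref{ii} and \ref{iii} of the Main Theorem hold.
\end{corollary}

\begin{proof}
Take $\mu=0$. The case $p=1$ is \ref{i}, because $A$ is always diagonalizable when $m=1$. The case $p=m$ is \ref{ii}. For $p<m$ the conditions do not depend on $p$, which gives \ref{iii}.
\end{proof}

\section{\texorpdfstring{$p$}{p}-pluriclosed structures}\label{secPl}

\begin{proposition}\label{pluri}
For $1\le p\le m$, the pair $(\g,J)$ is $p$-pluriclosed if and only if $u_I(u_I+\lambda)=0$ whenever $|I|=p$, and either $p=m$ or $A$ is diagonalizable. In that case some Hermitian metric satisfies $dd^c\omega^p=0$.
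\end{proposition}

\begin{proof}
Put $P(s)=s(s+\lambda)$. By Lemma~\ref{diff}, a $(p,p)$-form $\Omega$ is $dd^c$-closed exactly when $P(A^*)(\Omega|_V)=0$. Necessity is thus the implication \ref{ka}$\Rightarrow$\ref{kb} of Lemma~\ref{key}. For sufficiency, take $\omega_0$ as in \ref{kc} and extend it by \eqref{adapted}.
\end{proof}

\begin{corollary}
Items \ref{iv}, \ref{v} and \ref{vi} of the Main Theorem hold.
\end{corollary}

\begin{proof}
The cases $p=1$ and $p<m$ of Proposition~\ref{pluri} are \ref{iv} and \ref{vi}. For any Hermitian metric, $\omega^m|_V$ is a volume form, which $A^*$ multiplies by $\tr A$. By Lemma~\ref{diff}, the metric is Gauduchon if and only if $(\tr A+\lambda)\tr A=0$. This is \ref{v}.
\end{proof}

\section{LCK and Bismut-Ricci flat metrics}\label{secLCK}

\subsection{LCK metrics}

\begin{proposition}
Item \ref{vii} of the Main Theorem holds.
\end{proposition}

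\begin{proof}
The $1$-forms vanishing on $\ab$ are the multiples of $x^*$, and they are closed. By Proposition~\ref{closed} with $p=1$, the first alternative in \ref{vii} is therefore equivalent to the existence of an LCK metric with $\theta|_\ab=0$.

Consider now an LCK metric with $\theta|_\ab\ne0$, adapted to $y$. By \eqref{d}, $d\omega$ vanishes on $\ab$, so $\theta\wedge\omega_0=0$ on $\ab$. There the form $\omega_0$, of rank $2m$, is thus divisible by $\theta$, which forces $m=1$. Contracting with $y$ gives $\theta(y)=0$, so $\theta|_V\neq0$. But $\theta$ is closed, and hence vanishes on $AV\subset[\g,\g]$. So $AV$ is a proper complex subspace of the line $V$, that is, $A=0$.

Finally, let $n=2$ and $A=0$. For any adapted metric put $\theta:=-\iota_v\omega_0$. Then \eqref{d} gives $d\omega=x^*\wedge y^*\wedge\theta=\theta\wedge\omega$, and $\theta$ is closed because it vanishes on $[\g,\g]=\R(\lambda y+v)$.
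\end{proof}

\subsection{Bismut-Ricci flat metrics}

The Bismut connection \cite{Bis} of $(g,J)$ is the Hermitian connection given by
\[
g(\nabla_ZX,Y)=g(D_ZX,Y)+\tfrac12d\omega(JZ,JX,JY),
\]
where $D$ is the Levi-Civita connection. Up to a constant factor, its Ricci form is $\rho(X,Y)=\sum_{k}g(R(X,Y)e_k,Je_k)$, where $R$ is the curvature of $\nabla$ and $e_1,\dots,e_n$ is a unitary basis of $(\g,J)$. The next lemma is known \cite[Section 4.2]{AL}, and the trace formula in its proof is due to Vezzoni \cite[Proposition 4.1]{Vez}. We include the computation for completeness.

\begin{lemma}\label{bismut}
A Hermitian metric adapted to $y$ is Bismut-Ricci flat if and only if
\begin{equation}\label{cyt}
2|v|^2=-\lambda(2\lambda-\tr A)\qquad\text{and}\qquad v\perp AV.
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau(Z):=\sum_kg(\nabla_Ze_k,Je_k)$, the imaginary part of the complex trace of $\nabla_Z$. Since $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and commutators are traceless, $\rho(X,Y)=-\tau([X,Y])$. By the Koszul formula,
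\begin{align*}
2g(\nabla_ZX,Y)={}&g([Z,X]-[JZ,JX],Y)-g([X,Y]+[JX,JY],Z)\\
&+g([Y,Z]-[JY,JZ],X).
\end{align*}
Take $X=e_k$, $Y=Je_k$ and sum over a unitary basis with $e_1=x$ and $e_2,\dots,e_n\in V$. This gives
\[
2\tau(Z)=-\tr(J\ad_Z)-\tr\ad_{JZ}-2g([x,y],Z).
\]
For $Z\in\ab$, the map $\ad_Z$ kills $\ab$ and sends $x$ to $-BZ$. So it is traceless, and $\tr(J\ad_Z)=y^*(BZ)=\lambda y^*(Z)$. Since $JZ\in-y^*(Z)x+\ab$, we also have $\tr\ad_{JZ}=-(\lambda+\tr A)\,y^*(Z)$. Hence
\[
2\tau(Z)=-g\bigl((2\lambda-\tr A)y+2v,\,Z\bigr),\qquad Z\in\ab.
\]
Now $\rho=0$ if and only if $\tau$ vanishes on $[\g,\g]=\R(\lambda y+v)+AV$, which is \eqref{cyt}.
\end{proof}

\begin{proposition}
Item \ref{viii} of the Main Theorem holds.
\end{proposition}

\begin{proof}
Given a Bismut-Ricci flat metric, choose $y$ so that it is adapted. By \eqref{cyt}, either $v=0$ and $\lambda(2\lambda-\tr A)=0$, or $v\notin AV$ and $\lambda(2\lambda-\tr A)<0$. These imply the first and the second alternative of \ref{viii}, respectively.

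Conversely, under the first alternative we can arrange $v=0$ by \eqref{change}, and then every adapted metric satisfies \eqref{cyt}. Under the second we can arrange $v\notin AV$. As $AV$ is a complex subspace, some Hermitian metric on $V$ makes $v$ orthogonal to it. Rescale this metric so that $2|v|^2=-\lambda(2\lambda-\tr A)$, and extend it by \eqref{adapted}.
\end{proof}

\begin{remark}
In the second alternative of \ref{viii}, the condition on $v$ just says that $\det A=0$. Indeed, $\lambda\neq0$ there, and $(A-\lambda)a\equiv-\lambda a$ modulo $AV$, so $v+(A-\lambda)V$ meets every coset of $AV$.
\end{remark}

\appendix
\section{Solutions of the quadratic relations}

For $p=1$ the equations in \ref{vi} are already explicit. For $p\ge2$ their solutions were listed in \cite[Theorem 4.12]{MM}. The first case below also appears in \cite{GZ}, for metrics with $dd^c\omega^{n-2}=0$.

\begin{lemma}
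Let $2\le p\le m-1$. The relations $u_I\in\{0,-\lambda\}$, for all $|I|=p$, hold if and only if, after reordering, one of the following occurs:
\begin{enumerate}[label=(\alph*)]
\item $p=m-1$ and, for some $0\le k\le m$, the first $k$ of the $u_j$ equal $T:=\frac{k-m}{m-1}\lambda$ and the others equal $T+\lambda$;
\item $p\le m-2$ and $(u_1,\dots,u_m)=(a,\dots,a,b)$, where $(a,b)$ is one of
\[
(0,0),\qquad\Bigl(-\frac\lambda p,-\frac\lambda p\Bigr),\qquad(0,-\lambda),\qquad\Bigl(-\frac\lambda p,\frac{p-1}p\lambda\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=m-1$ and $T:=u_1+\dots+u_m$. The sums $u_I$ are the numbers $T-u_j$, so the relations say that each $u_j$ is $T$ or $T+\lambda$. A list of $k$ copies of $T$ and $m-k$ copies of $T+\lambda$ has sum $T$ exactly when $(m-1)T=(k-m)\lambda$. This proves (a).

Let $p\le m-2$, assume the relations, and order the numbers so that $u_1\le\dots\le u_m$. If both $u_1<u_{m-1}$ and $u_2<u_m$, then
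\[
u_1+u_2<u_2+u_{m-1}<u_{m-1}+u_m.
\]
Adding to each pair the same $p-2$ indices from $\{3,\dots,m-2\}$ produces three different values of $u_I$, which is impossible. Hence, after reordering, the list is $(a,\dots,a,b)$. For such a list the sums $u_I$ are $pa$ and $(p-1)a+b$. Setting each of them equal to $0$ or $-\lambda$ gives exactly the four pairs in (b).
\end{proof}

\end{document}
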